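# Modular Invariance and the Tower of Nonrenormalizable Couplings

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study which of the couplings $\langle m_1\cdots m_N\Phi^n\rangle$ between $N$ matter fields and $n$ moduli are forced to be nonzero by target space modular invariance. The coupling function may be any modular form of integer weight on a congruence group, and the vacuum may be any point where it is regular. We prove that the vanishing couplings fill certain residue classes of $n$ modulo 2, 4 or 6, which we characterize, together with at most $O(\log^*X)$ further values of $n\le X$. Here $\log^*$ is the iterated logarithm. For a nonconstant coupling the residue classes occur only at points of complex multiplication, but these need not be fixed by any duality transformation. We extend the result to several moduli, as needed in free fermionic models. For the minimal couplings at the self-dual point we show that exactly the even $n$ occur, at every order $N\ge4$ with $N\not\equiv9 \pmod{10}$.

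## 1. Introduction

A string vacuum has infinitely many couplings, and world-sheet methods reach only a few of them at a time. Yet fermion masses, proton decay and the survival of flat directions all depend on which terms the superpotential contains. A symmetry normally tells us that a term is absent. Target space duality [1] can also tell us that a term is present.

This was pointed out by Kalara, Lopez and Nanopoulos [2]. A term of order $N\ge4$ needs a coefficient of nonzero modular weight, which they wrote as $\eta^{2(N-3)}\mathcal H_N$ with $\mathcal H_N$ modular invariant. They concluded that

$$\langle m'_1\cdots m'_N\rangle\ne0\quad\Longrightarrow\quad\langle m'_1\cdots m'_N\Phi^n\rangle\neq0\quad\text{for all }n,\tag{1.1}$$

where $\Phi$ is the modulus and primes denote the string basis. They checked this for small $n$ in the flipped $SU(5)$ model, and their construction was taken up in model building [3]. The argument, however, shows only that infinitely many $n$ occur. It does not say which, or how many. Nor can Eq. (1.1) hold without qualification. At a fixed point of the duality group a residual symmetry removes whole residue classes of $n$ [4], a fact now used to generate flavor hierarchies [5].

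In number theory the same question is an analogue of Lehmer's problem, and the closest work is that of O'Sullivan and Risager [6]. They showed that all Taylor coefficients of a cusp form are nonzero outside a set of points of measure zero, which leaves any given vacuum undecided. For the form $\eta^{24}$, at nine points of complex multiplication, they showed that every coefficient allowed by the residual symmetry is nonzero. They also found a point where a coefficient vanishes for no reason of symmetry. At points of complex multiplication the coefficients of arithmetic forms can be interpolated $p$-adically [7,8]. For Hecke eigenforms they are then tied to $p$-adic $L$-functions, which have nonvanishing theorems of their own [9]. We know of no comparable result for an arbitrary form at an arbitrary point.

In this paper we obtain such a result. We find all the selection rules that can remove an arithmetic progression of $n$, and we prove that any other zeros are extremely sparse.

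Our setting is that of Ref. [2], with

$$K=-\sum_I\ln(T_I+\overline T_I)+\sum_i|m_i|^2\prod_I(T_I+\overline T_I)^{-w^i_I}+\cdots,\qquad W\supset Y\,m_1\cdots m_N.\tag{1.2}$$

Invariance of $K+\ln|W|^2$ requires $Y$ to have weight

$$k_I=\sum_iw^i_I-1\tag{1.3}$$

in the variable $\tau_I=iT_I$. For a single overall modulus and matter fields of weight $-1$, the weight is $k=N-3$.

For $\sigma\in SL(2,\mathbf R)$ we write $(f|\sigma)(\tau)=(\sigma_{21}\tau+\sigma_{22})^{-k}f(\sigma\tau)$. By a *modular form* of weight $k\in\mathbf Z$ we mean a function, meromorphic in the upper half plane and at the cusps, with $f|\gamma=f$ for all $\gamma$ in some congruence subgroup. Our one assumption is that $Y$ is of this type. It covers $\eta^{2k}\mathcal H$ with $\mathcal H$ any rational function of the invariant $j$, the factors $j^{1/3}$ and $(j-1728)^{1/2}$ of Ref. [10], and the components of multiplets of the finite modular groups [5]. The Fourier coefficients may be arbitrary complex numbers.

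## 2. General remarks

Take one modulus and a vacuum $\tau_0=iT_0$ at which the coupling is regular. The string basis is reached by the holomorphic redefinition [4,11]

$$\Phi=\frac{T-T_0}{T+\overline T_0}=\frac{\tau-\tau_0}{\tau-\bar\tau_0},\qquad T+\overline T=(T_0+\overline T_0)\frac{1-|\Phi|^2}{|1-\Phi|^2}.\tag{2.1}$$

The factors of $|1-\Phi|$ in Eq. (1.2) are removed by setting $m'_i\propto(1-\Phi)^{w^i}m_i$ and making a Kähler transformation. Up to a constant, a coupling function $f$ of weight $k$ then becomes

$$(1-\Phi)^{-k}f(\tau)=\sum_{n\ge0}c_n(f)\,\Phi^n.\tag{2.2}$$

As in Ref. [2], the correlators in Eq. (1.1) stand for these coefficients of the superpotential. For a constant cubic coupling $k=0$, and only $c_0$ survives. This is the only way for all the $c_n$ with $n\geq1$ to vanish, since $f$ is then a multiple of $(\tau-\bar\tau_0)^{-k}$ and must also be periodic.

Let $q=e^{2\pi i\tau}$, $D=q\,d/dq$, $y=\mathrm{Im}\,\tau$, $u=-1/(4\pi y)$ and $[x]_s=x(x-1)\cdots(x-s+1)$. Inserting $\tau=\tau_0+2iy_0\Phi/(1-\Phi)$ in the Taylor series of $f$ gives the standard formulas [6,12]

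$$c_n(f)=\frac{(-4\pi y_0)^n}{n!}\,\partial^nf(\tau_0),\qquad \partial^nf=\sum_{s=0}^n\binom ns[n+k-1]_s\,u^sD^{n-s}f.\tag{2.3}$$

Here $\partial$ is the covariant derivative, which acts on weight $k$ as $D+ku$ and raises the weight by two.

Put $E_2^*=E_2+12u$, and let $\vartheta=D-kE_2/12$ be the Serre derivative, which takes modular forms to modular forms. Then $\partial f=\vartheta f+kE_2^*f/12$ and $12\,\partial E_2^*=E_2^{*2}-E_4$. By induction,

$$\sum_s\binom ns[n+k-1]_s\,u^sD^{n-s}f=\sum_rf_{n,r}\,(E_2+12u)^r,\tag{2.4}$$

where $f_{n,r}$ has weight $k+2n-2r$ and is a universal polynomial in $E_4$, $E_6$, $f$ and its Serre derivatives. In particular $(f|\gamma)_{n,r}=f_{n,r}|\gamma$ for $\gamma\in SL(2,\mathbf Z)$. Since $1/y$ is transcendental over the meromorphic functions, Eq. (2.4) holds with $u$ as an indeterminate.

We now turn to selection rules. For $|\zeta|=1$, let $\sigma_\zeta\in SL(2,\mathbf R)$ be the rotation $\Phi\to\zeta\Phi$. By Eq. (2.2), a constant multiple $\rho_\zeta f$ of $f|\sigma_\zeta$ satisfies

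$$c_n(\rho_\zeta f)=\zeta^nc_n(f).\tag{2.5}$$

Call a matrix *rational* if it is proportional to one with rational entries. If $\sigma_\zeta$ is rational then $\rho_\zeta f$ is again a modular form, in general on a smaller congruence group.

For $\zeta\ne1$, the rotation $\sigma_\zeta$ is rational exactly when $\tau_0$ is imaginary quadratic and $\zeta\in\mathbf Q(\tau_0)$. These conditions are necessary because $\tau_0$ is a fixed point and $\zeta$ is the derivative there. They are sufficient because the map is then defined over both $\mathbf Q(\tau_0)$ and $\mathbf R$. The rational rotations of finite order thus form a cyclic group of order

$$\ell=\begin{cases}6,&\tau_0\in\mathbf Q(\sqrt{-3}),\\4,&\tau_0\in\mathbf Q(i),\\2,&\tau_0\text{ in any other imaginary quadratic field},\\1,&\text{otherwise}.\end{cases}\tag{2.6}$$

We may therefore split $f$ into $\ell$ modular forms,

$$f=\sum_{a\bmod\ell}\Pi_af,\qquad\Pi_af=\frac1\ell\sum_{\zeta^\ell=1}\zeta^{-a}\rho_\zeta f,\tag{2.7}$$

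where $\Pi_af$ retains the $c_n(f)$ with $n\equiv a\pmod\ell$. We call the class $a$ *closed* if $\Pi_af$ is constant (hence zero when $k\neq0$), and *open* otherwise. In a closed class all couplings with $n\ge1$ vanish. A nonconstant $f$ has at least one open class.

Our main result is that almost nothing else can vanish.

> *Let $\tau_0$ be any point of the upper half plane, and let $V$ be a finite-dimensional space of modular forms of weight $k$ that are regular at $\tau_0$. There is an integer $J$, depending only on $V$ and $\tau_0$, with the following property. Let $f\in V$, and let $n_1<n_2<\cdots$ be the positive integers in one open class for which $c_n(f)=0$. Then, whenever $n_{i+J}$ exists,*
> $$n_{i+J}\ \ge\ 2^{\,n_i}.\tag{2.8}$$

Let $\log^*X$ be the number of times that $\log_2$ must be applied to $X$ to reach a value $\le1$. By Eq. (2.8), an open class contains at most $J(1+\log^*X)$ vanishing couplings with $1\le n\le X$. For orientation, $\log^*X\le5$ up to $X=2^{65536}$.

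It follows that the nonzero couplings of a nonconstant $f$ have a density, which is a positive multiple of $1/\ell$. The density is 1 in every vacuum without complex multiplication. It is never below $1/6$, and this value is attained, since each $\Pi_af$ is itself a modular form.

Accidental zeros cannot be excluded altogether, and $J$ must depend on $V$. Away from the fixed points $j$ is a local coordinate, so a suitable polynomial $\mathcal H(j)$ gives any prescribed values to finitely many of the $c_n(\eta^{2k}\mathcal H)$. Note also that we do not assume $c_0\ne0$. The tower is present even if the coupling without moduli happens to vanish.

## 3. The general case

We now prove Eq. (2.8). The strategy is Skolem's $p$-adic method, in the form used by Lech for linear recurrences [13]. The $p$-adic interpolation of $\partial^n$ goes back to Katz [7], and was developed for nearly holomorphic forms in Ref. [14]. The use of algebraic independence to separate residue classes follows Sinnott and Hida [9]. The passage from an approximate interpolation to large gaps follows Ref. [15]. The step that joins these ideas is Eq. (3.5). It shows that at any complex point the interpolated numbers are the couplings of a second complex modular form at the same point.

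We first show that Eq. (2.7) accounts for every vanishing arithmetic progression. Let $h$ be a modular form of weight $k$ regular at $\tau_0$, and let $M$ be a multiple of $\ell$. We claim that

$$c_n(h)=0\ \text{ for all }n\equiv b\!\!\pmod M\quad\Longrightarrow\quad\Pi_bh\ \text{ is constant}.\tag{3.1}$$

We use the following case of Pila's Ax–Lindemann theorem [16]. Let $\sigma_1,\dots,\sigma_r\in SL(2,\mathbf R)$, with no $\sigma_i\sigma_{i'}^{-1}$ rational for $i\ne i'$. Then the functions $j(\sigma_i\tau)$, $j'(\sigma_i\tau)$, $j''(\sigma_i\tau)$ are algebraically independent over $\mathbf C(\tau)$.

The hypothesis of Eq. (3.1) says that $\sum_{\zeta^M=1}\zeta^{-b}\rho_\zeta h=0$. Grouping the terms into cosets of the $\ell$th roots of unity gives

$$\sum_\xi\xi^{-b}\rho_\xi\,\Pi_bh=0,\tag{3.2}$$

where $\xi$ runs over coset representatives, one of which is 1. The $\sigma_\xi$ satisfy Pila's hypothesis by the definition of $\ell$. Now $(\Pi_bh)^2/j'^k$ has weight zero, so it is algebraic over $\mathbf C(j)$. The term $\xi$ of Eq. (3.2) is therefore algebraic over $\mathbf C(\tau,j(\sigma_\xi\tau),j'(\sigma_\xi\tau))$. Thus $\Pi_bh$ is algebraic both over the field with $\xi=1$ and over the field generated by all the others. By independence it is algebraic over $\mathbf C(\tau)$. Being periodic, it is constant.

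Next we fix the class $a$ and simplify the problem. Let $U$ be a complement, in $\Pi_aV$, to the constants contained in that space. It suffices to treat nonzero $f\in U$. Such an $f$ is nonconstant, and $c_n(f)=0$ for $n\not\equiv a\pmod\ell$.

Replacing $f(\tau)$ by $f(L_0\tau)$ and $\tau_0$ by $\tau_0/L_0$, for a positive integer $L_0$, changes neither $\ell$ nor the $c_n$. It turns forms on $\Gamma(L_0)$ into forms on $\Gamma_1(L_0^2)$. We may therefore assume that $U$ consists of forms $f=\sum a_mq^m$ on some $\Gamma_1(L)$ with $L\ge5$. By the Riemann–Roch theorem there is a holomorphic form $B$ on $\Gamma_1(L)$, with $B(\tau_0)\ne0$, such that every $Bf$ is holomorphic, also at the cusps. Since $U$ has finite dimension, there is an $m_0$ such that each nonzero $f\in U$ has some $a_m\neq0$ with $0<|m|\le m_0$.

We now choose a prime. The torus $\mathcal E=\mathbf C/2\pi i(\mathbf Z+\mathbf Z\tau_0)$ is the curve

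$$z^2=4x^3-\tfrac1{12}E_4(\tau_0)\,x+\tfrac1{216}E_6(\tau_0),$$

with differential $dx/z$ and discriminant $\eta^{24}(\tau_0)$. Let $S$ be the set of nonzero numbers in the following list:

- $6L$ and $e^{2\pi i/12}$;
- the values of $E_2^*$, $E_4$, $E_6$, $\eta^{24}$ and $B$ at $\tau_0$;
- the coordinates of one point of order three on $\mathcal E$;
- the leading Fourier coefficient of $B$, and the components of $B$ in a basis of forms with integer Fourier coefficients.

Cassels' theorem [17] states that a finitely generated field of characteristic zero embeds in $\mathbf Q_p$, for infinitely many $p$, so that a given finite set of nonzero elements become units. Apply it to $\mathbf Q(S)$ and $S$, with $p>m_0$. Extend the embedding to an isomorphism of fields $\mathbf C\cong\mathbf C_p$. For the rest of this section $|\cdot|$ is the $p$-adic absolute value, $\mathcal O$ is the ring of numbers with $|x|\le1$, and $\|\sum a_mq^m\|=\sup|a_m|$.

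Since $6L$ is a unit and $\mathbf Q_p$ contains the twelfth roots of unity, we have $p\nmid 6L$ and $p\equiv1\pmod{12}$. The curve $\mathcal E$ has good reduction, and its reduction has a point of order three over $\mathbf F_p$. A supersingular curve would have $p+1\equiv2\pmod3$ points. Hence the reduction is ordinary.

This lets us use three facts from Katz's theory of $p$-adic modular functions [7], in which $\mu_L$ denotes the group scheme of $L$th roots of unity.

1. An elliptic curve over $\mathcal O$ with ordinary reduction admits a trivialization $\varphi$, that is, an isomorphism of its formal group with the formal multiplicative group. This determines a generator $\omega_\varphi$ of the differentials over $\mathcal O$ and an embedding of $\mu_{p^2}$.
2. The series $E_2$ and the holomorphic forms on $\Gamma_1(Lp^2)$ define functions of triples (curve, trivialization, embedding of $\mu_L$), with their usual $q$-expansions. For a holomorphic form, the value is its classical value on the curve with differential $\omega_\varphi$ and the combined embedding of $\mu_{Lp^2}$.
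3. A polynomial in these functions whose $q$-expansion has coefficients in $\mathcal O$ takes values in $\mathcal O$.

Let $\mathcal A_0$ be the algebra of $q$-series generated by $E_2$ and these forms. Its elements have finite norm. Let $\mathrm{ev}$ be evaluation on $\mathcal E$, with any trivialization and with $\mu_L$ embedded through the point $2\pi i/L$.

We have $\omega_\varphi=\Lambda^{-1}dx/z$ with $|\Lambda|=1$. Over $\mathbf C$, the embedding of $\mu_{Lp^2}$ is given by a point $2\pi i(\gamma_{21}\tau_0+\gamma_{22})/(Lp^2)$ of exact order $Lp^2$, with $(\gamma_{21},\gamma_{22})\equiv(0,1)\pmod L$. This pair can be taken to be the lower row of some $\gamma\in\Gamma_1(L)$. The algebra homomorphism $\mathrm{ev}$ therefore satisfies

$$|\mathrm{ev}(A)|\le\|A\|,\qquad\mathrm{ev}(F)=\Lambda^{k_F}\,(F|\gamma)(\tau_0),\tag{3.3}$$

for all $A\in\mathcal A_0$ and all holomorphic forms $F$ of weight $k_F$ on $\Gamma_1(Lp^2)$.

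Poles are included as follows. Translation by $r/p$ takes forms on $\Gamma_1(L)$ to forms on $\Gamma_1(Lp^2)$. Put $B_r(\tau)=B(\tau+r/p)$. By the choice of $S$ we have $\|B_r^{\pm1}\|=1$ and $|\mathrm{ev}(B)|=1$. Also $\|B_r-B\|<1$, because $|\zeta-1|<1$ when $\zeta^p=1$. So $|\mathrm{ev}(B_r)|=1$, and $\mathrm{ev}$ extends to the algebra $\mathcal A$ obtained by inverting the $B_r$. This algebra is stable under $D$.

If $A\in\mathcal A$, and $C$ is a product of $B_r$'s with $AC\in\mathcal A_0$, then

$$|\mathrm{ev}(A)|=|\mathrm{ev}(AC)|\le\|AC\|\le\|A\|.$$

Thus the first part of Eq. (3.3) holds on $\mathcal A$. The second part holds for all quotients $F/C$, and these are regular at $\gamma\tau_0$.

Among these quotients are $f$, the form

$$g=f-\frac1p\sum_{r=0}^{p-1}f\Big(\tau+\frac rp\Big)=\sum_{p\nmid m}a_mq^m,\tag{3.4}$$

and their Serre derivatives. Since $p>m_0$, the form $g$ is nonconstant.

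Put $\epsilon=(\Lambda^2E_2^*(\tau_0)-\mathrm{ev}(E_2))/12$, so that $|\epsilon|\le1$. Apply $\mathrm{ev}$ to Eq. (2.4) and set $u=\epsilon$. Then $E_2+12u$ becomes $\Lambda^2E_2^*(\tau_0)$. For $h=f$ or $h=g$ we obtain

$$v_n(h):=\Lambda^{k+2n}\,\partial^n(h|\gamma)(\tau_0)=\sum_{s=0}^n\binom ns[n+k-1]_s\,\epsilon^s\,\mathrm{ev}(D^{n-s}h).\tag{3.5}$$

Because $f|\gamma=f$, the number $v_n(f)$ vanishes exactly when $c_n(f)$ does. Likewise $v_n(g)$ vanishes exactly when $c_n(g|\gamma)$ does.

The two sequences are close. Only exponents divisible by $p$ occur in $f-g$, so $\|D^{n-s}(f-g)\|\le p^{-(n-s)}\|f\|$. The integer $[n+k-1]_s$ has at least $\lfloor s/p\rfloor$ factors divisible by $p$. Since $n-s+\lfloor s/p\rfloor\ge\lfloor n/p\rfloor$, we find

$$|v_n(f)-v_n(g)|\le p^{-\lfloor n/p\rfloor}\,\|f\|.\tag{3.6}$$

We show next that $v_n(g)$ is analytic in $n$ on residue classes. Call a power series *restricted* if its coefficients tend to zero, and measure it by its largest coefficient. Restricted series form a complete normed algebra.

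By Fermat's theorem, the operator $Z=(D^{p-1}-1)/p$ does not increase the norm of a $q$-series whose exponents are prime to $p$. Also $|r!|\ge p^{-r/(p-1)}$. Hence for $0\le i\le p-2$ the sum

$$\psi_i(x)=\sum_{r\ge0}\binom xr\,p^r\,\mathrm{ev}(D^iZ^rg)\tag{3.7}$$

is a restricted series of norm at most $\|f\|$. For integers $x\ge0$ it equals $\mathrm{ev}(D^{i+(p-1)x}g)$, by the binomial theorem.

Now let $M=p(p-1)$, which is a multiple of $\ell$, and let $0\le b<M$. Write $b-s=i_s+(p-1)x_s$ with $0\le i_s\le p-2$, and define

$$G_b(t)=\sum_{s\ge0}\frac{[b+Mt]_s\,[b+Mt+k-1]_s}{s!}\;\epsilon^s\,\psi_{i_s}(x_s+pt).\tag{3.8}$$

In each of the two brackets, at least $\lfloor s/p\rfloor$ of the linear factors have both coefficients divisible by $p$. The $s$th term therefore has norm at most $p^{-2\lfloor s/p\rfloor+s/(p-1)}\|f\|$, which tends to zero. So $G_b$ is a restricted series, and it depends linearly on $f$. For an integer $t\ge0$ the terms with $s>b+Mt$ vanish, and comparison with Eq. (3.5) gives

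$$G_b(t)=v_{b+Mt}(g).\tag{3.9}$$

We claim that $G_b$ is not identically zero when $b\equiv a\pmod\ell$. Consider first any $b'\not\equiv a\pmod\ell$. On this class $v_n(f)=0$, so Eq. (3.6) shows that $G_{b'}(t+p^r)\to0$ as $r\to\infty$, for each integer $t\ge0$. By continuity $G_{b'}(t)=0$.

Suppose that $G_b$ also vanished for some $b\equiv a\pmod\ell$. Every class modulo $\ell$ would then contain a class modulo $M$ on which $c_n(g|\gamma)=0$. By Eq. (3.1), all the projections of $g|\gamma$ would be constant. Then $g$ would be constant, which it is not. This proves the claim.

It remains to count. Write $G_b=\sum_rG_{b,r}(f)\,t^r$ for $b\equiv a\pmod\ell$. The linear functionals $G_{b,r}$ on $U$ have no common kernel, and they tend to zero as $r\to\infty$. All norms on the finite-dimensional space $U$ are equivalent. So there are $\kappa>0$ and $d\ge1$, independent of $b$ and of $f\neq0$, such that

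$$\max_{r\le d}|G_{b,r}(f)|\ \ge\ \kappa\|f\|\ >\ \max_{r>d}|G_{b,r}(f)|.\tag{3.10}$$

The Weierstrass preparation theorem then gives at most $d$ points $t_\alpha\in\mathcal O$ such that $|G_b(t)|\ge\kappa\|f\|\prod_\alpha|t-t_\alpha|$ for all $t\in\mathcal O$.

Suppose that $c_n(f)=0$ with $n=b+Mt$. Eqs. (3.6) and (3.9) give

$$\prod_\alpha|t-t_\alpha|\le\kappa^{-1}p^{-\lfloor n/p\rfloor}\le p^{-n/(2p)}\qquad(n\ge n_*),\tag{3.11}$$

where the integer $n_*\geq1$ does not depend on $f$. Hence $|t-t_\alpha|\le\beta^{-n}$ for some $\alpha$, with $\beta=p^{1/(2pd)}$. Give this zero the label $(b,\alpha)$.

If a larger zero $n'=b+Mt'$ has the same label, then $|t'-t|\le\beta^{-n}$. The positive integer $t'-t$ is then divisible by a power of $p$ that is at least $\beta^n$, and so $n'\ge\beta^n$. There are at most $Md$ labels, so two of any $Md+1$ consecutive zeros share one. Thus $n_{i+Md}\ge\beta^{n_i}$ once $n_i\ge n_*$.

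Finally, enlarge $n_*$ so that $\beta^{\beta^x}\ge2^x$ for $x\ge n_*$. Since $n_{i+n_*}\ge n_*$ for every $i$, Eq. (2.8) follows with $J=n_*+2Md$. Taking the largest $J$ among the $\ell$ classes completes the proof.

## 4. The free fermionic case

Free fermionic models have several moduli. In the $Z_2\times Z_2$ models each parametrizes a factor $SU(1,1)/U(1)$, and the fields created by the vertex operators are the disc coordinates $\Phi_I$ [11]. Suppose that there are $\nu$ moduli and that $Y\in V_1\otimes\cdots\otimes V_\nu$, with each $V_I$ as in Section 2. Fix a class $a_I$ modulo $\ell_I$ for each modulus, and consider

$$\langle m'_1\cdots m'_N\,\Phi_1^{n_1}\cdots\Phi_\nu^{n_\nu}\rangle,\qquad n_I\ge1,\quad n_I\equiv a_I\!\!\pmod{\ell_I}.\tag{4.1}$$

*Either all of these couplings vanish, or only $O(X^{\nu-1}\log^*X)$ of those with all $n_I\le X$ do.* Couplings with some $n_I=0$ are covered by freezing that modulus.

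The proof is by induction on $\nu$. Write the array as $\sum_\alpha s_\alpha(n_1)A_\alpha(n_2,\dots,n_\nu)$, where the $s_\alpha$ form a basis of the sequences coming from $V_1$. If the array is nonzero, so is some $A_\alpha$. By induction this $A_\alpha$ vanishes at only $O(X^{\nu-2}\log^*X)$ points, and each contributes at most $X$ zeros. At every other point the sequence in $n_1$ is nonzero, so it has at most $J(1+\log^*X)$ zeros. The bound follows because $J$ is the same throughout $V_1$.

We now return to one modulus and find the open classes for the couplings proposed in Ref. [2],

$$Y=\eta^{2k}\,\mathcal H(j),\qquad k\ge1,\quad\mathcal H\ne0\text{ rational}.\tag{4.2}$$

The symmetry group of $y^k|Y|^2$ is a closed subgroup of $PSL(2,\mathbf R)$ containing $PSL(2,\mathbf Z)$. Its Lie algebra is stable under conjugation by $SL(2,\mathbf Z)$, so it is either zero or everything. The second possibility would make $y^k|Y|^2$ constant, which is impossible because $\ln y$ is not harmonic. The group is therefore discrete. It equals $PSL(2,\mathbf Z)$, which is a maximal Fuchsian group.

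Suppose that $\ell>1$ and that only one class is open. Then $Y$ is an eigenfunction of a rotation of order $\ell$, and this rotation must lie in $PSL(2,\mathbf Z)$. That group has no elements of order 4 or 6. Its elements of order 2 fix only points of $\mathbf Q(i)$, where $\ell=4$. We conclude that at least two classes are open whenever $\ell>1$.

Consequently, *for the couplings (4.2), and in every vacuum outside $\mathbf Q(i)$ and $\mathbf Q(\sqrt{-3})$, Eq. (1.1) holds for all but $O(\log^*X)$ of the $n\le X$.* At the fixed points $i$ and $e^{2\pi i/3}$, the residual $Z_2$ or $Z_3$ leaves exactly two classes modulo 4 or 6. Both must be open, so the familiar selection rule is the only one there.

At other points of these two fields there can be selection rules that no duality transformation fixing the vacuum explains. Take the seventh order coupling $Y=\eta^8$ and the vacuum $T_0=\sqrt3$, whose stabilizer in $PSL(2,\mathbf Z)$ is trivial. Since $2e^{2\pi i/3}=i\sqrt3-1$, its coefficients are proportional to those of

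$$16\,\eta^8(2\tau)=\eta^4(\tau)\,\theta_2^4(\tau)$$

at $e^{2\pi i/3}$. The span of $\eta^4\theta_2^4$, $\eta^4\theta_3^4$ and $\eta^4\theta_4^4$ is stable under $SL(2,\mathbf Z)$. By Jacobi's identity $\theta_3^4=\theta_2^4+\theta_4^4$, it has dimension two. The rotation of order three about $e^{2\pi i/3}$ thus has at most two eigenvalues on it, and one class modulo 3 must be missing.

Now $c_0\neq0$, because $\eta$ has no zeros. Also $c_1\ne0$, because it is proportional to

$$E_2^*(i\sqrt3)=1-\frac{\sqrt3}\pi-24\sum_{m\ge1}\frac{m}{e^{2\pi\sqrt3\,m}-1}>0.$$

Therefore

$$\langle m'_1\cdots m'_7\,\Phi^n\rangle=0\qquad\text{for all }n\equiv2\!\!\pmod3\qquad(Y=\eta^8,\ T_0=\sqrt3).\tag{4.3}$$

In Ref. [2] the fermionic point is placed at $T_0=1$. For the minimal couplings $Y=\eta^{2k}$ with $k\ge1$ we can say more there. The method is a reduction modulo small primes, as used in Ref. [6] for $k=12$, carried out for all $k$ at once.

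Write $P,Q,R$ for $E_2^*,E_4,E_6$. Ramanujan's equations give $(12\partial)^n\eta^{2k}=C_n\eta^{2k}$, where $C_0=1$, $C_{n+1}=(\delta+kP)C_n$, and $\delta$ is the derivation

$$\delta P=P^2-Q,\qquad\delta Q=4(PQ-R),\qquad\delta R=6(PR-Q^2).\tag{4.4}$$

At $\tau_0=i$ we have $P=R=0$ and $Q=3\Gamma(\tfrac14)^8/(2\pi)^6$. Since $C_n$ has weight $2n$, Eq. (2.3) becomes

$$\frac{c_n}{c_0}=\frac{\lambda_n(k)}{n!}\left(-\frac{\Gamma(1/4)^4}{8\sqrt3\,\pi^2}\right)^n,\qquad\lambda_n(k)=C_n\big|_{(P,Q,R)=(0,1,0)}\in\mathbf Z[k].\tag{4.5}$$

The $\lambda_n$ with odd $n$ vanish, while $\lambda_2=-k$ and $\lambda_4=3k(k-6)$.

The ideal generated by $10$, $Q-1$ and $R-6P$ is stable under $\delta$. Indeed, substituting $Q=1$ and $R=6P$ turns $\delta Q$ into $-20P$ and $\delta(R-6P)$ into $30P^2$. On the quotient, $\delta$ acts as $(P^2-1)\,d/dP$, which is $d/dx$ for $P=-\tanh x$. Hence, coefficient by coefficient in $k$,

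$$\lambda_n(k)\equiv\frac{d^n}{dx^n}(\cosh x)^{-k}\Big|_{x=0}\pmod{10}.\tag{4.6}$$

Let $n\ge2$ be even. If $k$ is odd, we may replace it by $-1$ modulo 2, and we find that $\lambda_n$ is odd. If $k\equiv-1,-2,-3,-4\pmod5$, then $\lambda_n$ is congruent modulo 5 to

$$1,\qquad2^{n-1},\qquad\tfrac14(3^n+3),\qquad\tfrac18(4^n+2^{n+2}),$$

respectively. Only the last can be divisible by 5, and only when $4\mid n$.

If $5\mid k$, we use the fact that $\lambda_n(0)=0$. The term of Eq. (4.6) linear in $k$ gives $\lambda_n(k)/k\equiv\delta^{n-1}P|_{P=0}\pmod5$. On the quotient we have $\delta P=P^2-1$, $\delta^3P=6P^4-8P^2+2$ and $\delta^5P\equiv\delta P\pmod5$. So $\lambda_n(k)/k$ alternates between $-1$ and $2$ modulo 5, and never vanishes.

Collecting the cases, we have shown that at $T_0=1$

$$c_n(\eta^{2k})\ne0\iff n\text{ is even},\qquad\text{for all }k\ge1\text{ with }k\not\equiv6\!\!\pmod{10}.\tag{4.7}$$

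Some restriction on $k$ is needed, since $\lambda_4(6)=0$: the ninth order coupling has an accidental zero at $n=4$. For $k\equiv6\pmod{10}$, any accidental zeros lie among the multiples of 4 and obey Eq. (2.8). For a product $\prod_I\eta^{2k_I}(\tau_I)$ the coefficients factorize, and these statements apply to each modulus separately.

As an example, the flipped $SU(5)$ term $F_1\bar f_1\bar h_{45}\phi_1$ has $(k_1,k_2,k_3)=(0,1,0)$ [2]. With the minimal coefficient $\eta^2(\tau_2)$ and $T_0=1$, it is accompanied by every even power of $\Phi_2$ and by no odd power. The odd powers are absent for any regular $\mathcal H(j)$. A nonzero string amplitude with odd $n$ would thus show that the coupling is not of the form (4.2), or that the fermionic point is not self-dual. Eq. (2.8) covers both multiplet couplings and other vacua. We have not recomputed the amplitudes.

## 5. Conclusions

We have shown that modular invariance forces almost the whole tower of couplings with moduli insertions to be nonzero, once the classes removed by rational rotations about the vacuum are set aside. This holds in every vacuum where the coupling is regular, for every integer weight and congruence level, and for any number of moduli. The rational rotations include the residual duality symmetries, but Eq. (4.3) shows that they give further selection rules. By Eq. (3.1), no other rule can remove an arithmetic progression.

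We have not proved that the accidental zeros are always finite in number, and we know of no example with infinitely many. The obstacle is the error term in Eq. (3.6), which leaves room for a root of $G_b$ that is extraordinarily well approximated by integers. We have also not given an explicit value for $J$. In a specific model both gaps may be closed by a congruence such as Eq. (4.6), which decides all orders in $\Phi$ at once.

## References

[1] S. Ferrara, D. Lüst, A. Shapere, and S. Theisen, Phys. Lett. B **225** (1989) 363; J. Lauer, J. Mas, and H. P. Nilles, Phys. Lett. B **226** (1989) 251.

[2] S. Kalara, J. L. Lopez, and D. V. Nanopoulos, *Modular invariance and nonrenormalizable interactions*, hep-th/9112011.

[3] A. E. Faraggi and E. Halyo, hep-ph/9405223; J. L. Lopez and D. V. Nanopoulos, hep-ph/9412332.

[4] S. Ferrara, D. Lüst, and S. Theisen, Phys. Lett. B **233** (1989) 147; L. Ibáñez, W. Lerche, D. Lüst, and S. Theisen, Nucl. Phys. B **352** (1991) 435.

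[5] F. Feruglio, arXiv:1706.08749; P. P. Novichkov, J. T. Penedo, and S. T. Petcov, arXiv:2102.07488.

[6] C. O'Sullivan and M. S. Risager, *Non-vanishing of Taylor coefficients and Poincaré series*, arXiv:1008.5092.

[7] N. M. Katz, Ann. Math. **104** (1976) 459, Chapter V; see also F. Q. Gouvêa, *Arithmetic of p-adic Modular Forms*, Lecture Notes in Mathematics 1304 (Springer, 1988), Chapter I.

[8] B. Datskovsky and P. Guerzhoy, Proc. Amer. Math. Soc. **136** (2008) 3383; A. Mori, math/0406388; M. Bertolini, H. Darmon, and K. Prasanna, Duke Math. J. **162** (2013) 1033.

[9] H. Hida, Ann. Math. **172** (2010) 41; M.-L. Hsieh, Doc. Math. **19** (2014) 709. The method originates with W. Sinnott, Invent. Math. **75** (1984) 273.

[10] M. Cvetič, A. Font, L. Ibáñez, D. Lüst, and F. Quevedo, Nucl. Phys. B **361** (1991) 194.

[11] J. L. Lopez, D. V. Nanopoulos, and K. Yuan, hep-th/9405120.

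[12] D. Zagier, in *The 1-2-3 of Modular Forms* (Springer, 2008), Section 5.

[13] C. Lech, Ark. Mat. **2** (1953) 417.

[14] F. Andreatta and A. Iovita, arXiv:1708.02785; A. Graham, V. Pilloni, and J. Rodrigues Jacinto, arXiv:2311.14438.

[15] R. L. Benedetto, D. Ghioca, P. Kurlberg, and T. J. Tucker, Compositio Math. **146** (2010) 1056.

[16] J. Pila, Notre Dame J. Formal Logic **54** (2013) 553.

[17] J. W. S. Cassels, Bull. Austral. Math. Soc. **14** (1976) 193.
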